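\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\D}{D}
\newcommand{\Qu}{\mathrm{Q}}
\newcommand{\dv}{\operatorname{\underline{dim}}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
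\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\BL}{B^{\mathrm{Lu}}}
\newcommand{\BS}{B^{\mathrm{str}}}

\begin{document}

\title[Crystal operators for all quivers and all reduced words]{Homological description of crystal operators for all quivers and all reduced words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an explicit homological description of the crystal structure on the irreducible components of Lusztig's quiver varieties for every Dynkin quiver, including type $E_8$. Reineke's antichains are replaced by subfunctors of $\Hom(-,S(i))$, and his rule is applied in continuous time. A single step of his rule is correct exactly for the special quivers treated before. The same method describes the Kashiwara operators on Lusztig data and on string data for every reduced word in every symmetrizable Kac--Moody type. In finite type we express the rule through $\ii$-trails and deduce Zelikson's conjecture on string cones, for all reduced words.
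\end{abstract}

\maketitle

\section*{Introduction}
\subsection*{BACKGROUND}
A reduced word in the Weyl group gives two systems of coordinates on the crystal $B(\infty)$, or on a part of it: Lusztig data and string data. If the word starts with $i$, the Kashiwara operator $\tilde f_i$ adds one to the first coordinate. In finite type the other operators are obtained by conjugating with long compositions of piecewise linear braid moves. It is natural to ask for a direct rule.

For a word adapted to a Dynkin quiver $\Qu$, Lusztig data are isomorphism classes of representations of $\Qu$. Reineke \cite{Re} found a rule when $\Qu$ is \emph{special}, that is, when $\dim\Hom(X,S(i))\le1$ for all indecomposable $X$ and all $i$. One maximizes a linear function of the representation over certain antichains in the Auslander--Reiten quiver, and the largest maximizer prescribes which summands to exchange. Schumann \cite{Sch} proved that, for special $\Qu$, this rule describes the geometric crystal of Kashiwara and Saito \cite{KS} under the map sending a representation to the closure of the conormal bundle of its orbit. The hypothesis excludes many orientations in types $D$ and $E$, and all orientations of $E_8$. The conormal bundle map matches Lusztig data with components for every orientation \cite{BK,Sa2}, so what is missing in general is the rule itself.

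Genz, Koshevoy and Schumann extended the rule to all reduced words in type $A$, for Lusztig data \cite{GKS1} and for string data \cite{GKS2}. Salisbury, Schultze and Tingley \cite{SST} gave bracketing rules for the so-called simply braided words. For arbitrary words in finite type, Berenstein and Zelevinsky \cite{BZ} expressed the function $\varepsilon_i$ through $\ii$-trails. In the setting of cluster algebras, Fei \cite{Fe2,Fe3} expressed crystal operators through ranks of general homomorphisms, which are computed by sequences of mutations.

\subsection*{MAIN RESULT}
Let $\Qu$ be any Dynkin quiver. To a subfunctor $F\subseteq\Hom_\Qu(-,S(i))$ we attach a linear form and a vector,
$$\ell_F([M])=\dim F(M)-\dim F(\tau^{-1}M),\qquad v_F=[W]-[U],$$
where $0\to\Hom_\Qu(-,U)\to\Hom_\Qu(-,W)\to F\to0$ is exact and $[M]$ is the vector of multiplicities of the indecomposable summands of $M$. At each rational point $x$ there are a smallest subfunctor $F^-(x)$ and a largest subfunctor $F^+(x)$ maximizing $\ell_F(x)$. We prove in Theorem \ref{dynkin} that the geometric crystal has $\varepsilon_i=\max_F\ell_F$, and that $\tilde f_i^{\,t}$ and $\tilde e_i^{\,t}$ are obtained by following, for time $t$, the broken lines with right derivatives
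$$\dot x=v_{F^+(x)}\qquad\text{and}\qquad\dot x=-v_{F^-(x)},$$
respectively. The number of segments is bounded independently of $M$ and $t$. For special quivers the lines bend only at integer times, and we recover the theorem of \cite{Sch}. For every other Dynkin quiver some line bends at a fractional time (Corollary \ref{special}).

Neither the finite type nor the choice of an adapted word is needed. Theorem \ref{general} gives the same description, with subfunctors of $\Ext^1(-,S(i))$ over the preprojective algebra, for Lusztig data and string data of every reduced word and every quiver without loops. Outside finite type the Lusztig data of finite words cover only part of $B(\infty)$, but string data cover all of it. Folding gives all symmetrizable types. In finite type the rule can be stated with trails alone (Theorem \ref{trails}). As a consequence, the vectors $\tilde f_ix-x$ give defining inequalities of the string cone (Corollary \ref{cone}). Zelikson \cite{Ze} conjectured this for words adapted to special quivers, and it was proved in type $A$ in \cite{Ze,GKS1}.

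Our starting point, a formula for the operators in terms of general ranks, is analogous to Fei's, and we derive $\varepsilon_i$ from his theorem on tropical $F$-polynomials \cite{Fe1}. The new step is the evaluation of these ranks. Kashiwara's similarity maps \cite{Ka2} allow fractional powers of the operators, in the spirit of the continuous crystals of \cite{BBO}. For a small fractional power the rank is read off from the extremal maximizer, and a concavity property turns this local statement into a global one.

\subsection*{STRUCTURE OF THIS PAPER}
Section \ref{geometric} collects what we need about the geometric crystal. Section \ref{homological} defines the rule. In Section \ref{comparison} we prove a general comparison statement and apply it to Dynkin quivers. Section \ref{words} treats arbitrary quivers and reduced words.

\bigskip
\paragraph{NOTATION}
We work over $\mathbb C$. Unless stated otherwise, $\Qu$ is a finite quiver without loops, with vertex set $I$, simple modules $S(i)$ and completed preprojective algebra $\Pi$. Modules are finite dimensional, $\D$ is the vector space dual, and $\hom$ and $\ext^1$ denote dimensions. We identify dimension vectors with elements of the root lattice, which carries the invariant form $(\ ,\ )$. A \emph{general} point of an irreducible variety is a point of a suitable dense open subset. The unit vectors of $\QQ^N$ are $\ee_1,\dots,\ee_N$.

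\section{THE GEOMETRIC CONSTRUCTION}\label{geometric}

\subsection{LUSZTIG'S QUIVER VARIETY}
Let $\Lambda(\nu)$ be the variety of nilpotent $\Pi$-modules of dimension vector $\nu$, and let $B^g(\infty)$ be the set of irreducible components of all $\Lambda(\nu)$. For $\Pi$-modules $X,Y$ we have
\begin{gather}
\Ext^1_\Pi(X,Y)\cong\D\Ext^1_\Pi(Y,X),\label{CY}\\
\hom_\Pi(X,Y)+\hom_\Pi(Y,X)-\ext^1_\Pi(X,Y)=(\dv X,\dv Y),\label{CB}
\end{gather}
where the isomorphism is functorial in both variables \cite{CB,GLS1}.

\subsection{KASHIWARA OPERATORS}
By \cite[Section 5]{KS}, $B^g(\infty)$ is a crystal isomorphic to $B(\infty)$, with the following structure. A component $Z\subseteq\Lambda(\nu)$ has weight $-\nu$, and $\varepsilon_j(Z)=\hom_\Pi(X,S(j))$ for general $X\in Z$. If $\varepsilon_j(\bar Z)=0$, then the middle terms of general extensions $0\to\bar X\to X\to S(j)^c\to0$, with $\bar X$ general in $\bar Z$, form a dense subset of $\tilde f_j^c\bar Z$.

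We fix a nonempty set $J\subseteq I$ of pairwise non-adjacent vertices and put
$$S=\bigoplus_{j\in J}S(j),\quad\alpha=\dv S,\quad\varepsilon=\sum_{j\in J}\varepsilon_j,\quad\tilde e=\prod_{j\in J}\tilde e_j,\quad\tilde f=\prod_{j\in J}\tilde f_j.$$
The main case is $J=\{i\}$. Larger sets are used only for folding.

\begin{lem}\label{generic}
Let $Z\in B^g(\infty)$ and $t\in\NN$.
\begin{enumerate}
\item[(a)] Suppose $\tilde e^tZ\ne0$. For a general pair $(X,f)$ with $X\in Z$ and $f\in\Hom_\Pi(X,S^t)$, the map $f$ is surjective and $\Ker f$ is general in $\tilde e^tZ$.
\item[(b)] For a general pair $(X,\xi)$ with $X\in Z$ and $\xi\in\Ext^1_\Pi(S^t,X)$, the middle term of $\xi$ is general in $\tilde f^tZ$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $J=\{j\}$, $c=\varepsilon_j(Z)$ and $\bar Z=\tilde e_j^cZ$. Write $X(\zeta_1,\dots,\zeta_c)$ for the extension of $S^c$ by a general $\bar X\in\bar Z$ given by $\zeta_a\in\Ext^1_\Pi(S,\bar X)$. Its homomorphisms to $S$ factor through $S^c$. Hence, up to the action of $GL_c$, a general $f$ is the projection onto the last $t$ copies of $S$. Its kernel is $X(\zeta_1,\dots,\zeta_{c-t})$, which gives (a).

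Since $\Ext^1_\Pi(S,S)=0$, the map $\Ext^1_\Pi(S,\bar X)\to\Ext^1_\Pi(S,X)$ is onto. If $\zeta_{c+1},\dots,\zeta_{c+t}$ lift the components of $\xi$, the middle term of $\xi$ is $X(\zeta_1,\dots,\zeta_{c+t})$. This gives (b).

For larger $J$ treat the vertices one at a time. Removing or adding copies of $S(j)$ changes neither $\Hom_\Pi(X,S(j'))$ nor $\Ext^1_\Pi(S(j'),X)$ for another $j'\in J$.
\end{proof}

\subsection{LUSZTIG DATA AND STRING DATA}
Let $\ii=(i_1,\dots,i_N)$ be a reduced word for a Weyl group element $w$. Put $w_k=s_{i_1}\cdots s_{i_k}$ and $\beta_k=w_{k-1}\alpha_{i_k}$. If $\varepsilon_j(b)=0$, Saito's reflection \cite{Sa1} is
$$\sigma_jb=\tilde f_j^{\,a+\langle h_j,\wt b\rangle}(\tilde e_j^*)^ab,\qquad a=\varepsilon_j^*(b).$$
Starting from $b_0=b$, put $x_k=\varepsilon_{i_k}(b_{k-1})$ and
$$b_k=\sigma_{i_k}\tilde e_{i_k}^{x_k}b_{k-1}\qquad\text{or}\qquad b_k=\tilde e_{i_k}^{x_k}b_{k-1}.$$
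The vector $x$ is the \emph{Lusztig datum} of $b$ in the first case and its \emph{string datum} in the second. We denote by $\BL(\ii)$ and $\BS(\ii)$ the respective sets of $b$ for which $b_N$ is the highest weight element.

On each of these sets the datum determines the element. The Lusztig datum is the exponent vector of the corresponding PBW monomial and gives a bijection $\BL(\ii)\to\NN^N$. An element lies in $\BL(\ii)$ if and only if its weight is $-\sum x_k\beta_k$. The sets $\BS(\ii)$ are the Demazure crystals, and their union is $B(\infty)$ \cite{Ka1}. In finite type and for $w=w_0$ both sets equal $B(\infty)$.

For $n\ge1$ there is a unique map $\kappa_n:B(\infty)\to B(\infty)$ which multiplies $\wt$ and all $\varepsilon_j$ by $n$ and satisfies $\kappa_n\tilde f_j=\tilde f_j^n\kappa_n$ \cite{Ka2}. We have $\kappa_n\tilde e_j=\tilde e_j^n\kappa_n$ and $\kappa_n\kappa_p=\kappa_{np}$. The following consequence is well known.

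\begin{lem}\label{stretch}
The map $\kappa_n$ multiplies Lusztig data and string data by $n$, and it preserves $\BL(\ii)$ and $\BS(\ii)$.
\end{lem}

\begin{proof}
This is clear for string data. Let $\Psi_j:B(\infty)\to B(\infty)\otimes B_j$ be the strict embedding $b\mapsto(\tilde e_j^*)^ab\otimes b_j(-a)$, $a=\varepsilon_j^*(b)$, of \cite{Ka1}. Put $\kappa_nb_j(a)=b_j(na)$. By the tensor product rule, $\kappa_n\otimes\kappa_n$ turns each $\tilde f_i$ into $\tilde f_i^n$. Hence $\Psi_j\kappa_n=(\kappa_n\otimes\kappa_n)\Psi_j$, because both sides agree on the highest weight element. It follows that $\kappa_n$ commutes with $\sigma_j$.
\end{proof}

\section{THE HOMOLOGICAL CONSTRUCTION}\label{homological}

\subsection{SUBFUNCTORS}
Let $V_1,\dots,V_N$ be pairwise non-isomorphic indecomposable modules over some algebra, and let $V$ be their direct sum. For $A\in\add V$ we write $[A]\in\NN^N$ for its vector of multiplicities. Let $E$ be a contravariant linear functor from $\add V$ to finite dimensional vector spaces. Its subfunctors are the submodules of the $\End(V)$-module $E(V)$, and we put $\dv F=(\dim F(V_l))_l$.

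\begin{defi}
A \emph{model} consists of such a functor $E$, a linear endomorphism $x\mapsto\theta_x$ of $\QQ^N$, a linear form $\ell_0$ on $\QQ^N$, a linear automorphism $m$ of $\QQ^N$ and a vector $z\in\ZZ^N$. For a subfunctor $F\subseteq E$ we put
$$\ell_F(x)=\ell_0(x)+\theta_x\cdot\dv F,\qquad v_F=m^{-1}(z+\dv F).$$
We call $F$ a \emph{maximizer} at $x$ if $\ell_F(x)\ge\ell_{F'}(x)$ for all $F'\subseteq E$.
\end{defi}

Only finitely many forms $\ell_F$ and vectors $v_F$ occur. Since $\ell_{F+F'}+\ell_{F\cap F'}=\ell_F+\ell_{F'}$, the maximizers at $x$ are closed under sums and intersections. So there are a smallest one $F^-(x)$ and a largest one $F^+(x)$. Each of them is the only subfunctor with its dimension vector.

\subsection{KASHIWARA OPERATORS}

\begin{defi}\label{recipe}
Let $x\in\QQ^N$, let $t\ge0$ be rational, and choose a sign. We obtain $\Phi^t_\pm(x)$ by repeating the following step until $t=0$.
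\begin{itemize}
\item Put $F=F^\pm(x)$.
\item Let $\delta$ be the largest number in $[0,t]$ such that $F$ is a maximizer at $x\pm\delta v_F$.
\item Replace $x$ by $x\pm\delta v_F$ and $t$ by $t-\delta$.
\end{itemize}
\end{defi}

That this procedure stops in the cases of interest is part of Proposition \ref{operators}.

\subsection{DYNKIN QUIVERS}\label{dynkinmodel}
Let $\Qu$ be a Dynkin quiver, $J=\{i\}$, and let $V_1,\dots,V_N$ be all its indecomposable representations. We use the model
$$E=\Hom_\Qu(-,S(i)),\quad\theta_{[M]}=[M]-[\tau^{-1}M],\quad m([M])_l=\hom_\Qu(V_l,M),$$
with $\ell_0=0$ and $z=0$. The map $m$ is unitriangular in a suitable order. If $F$ is the image of $\Hom_\Qu(-,W)$ under a morphism $W\to S(i)$ with kernel $U$, then $v_F=[W]-[U]$. So $\ell_F$ and $v_F$ are as in the introduction.

\begin{ex}
Let $\Qu$ be of type $D_4$ with the central vertex $i$ as its only source. Let $P$ and $R=\tau^{-1}P$ be the indecomposables of dimension vectors $(1;1,1,1)$ and $(2;1,1,1)$. Let $L$ be the direct sum of those of dimension vectors $(1;0,1,1)$, $(1;1,0,1)$ and $(1;1,1,0)$. We compute $\Phi^1_-([R])$.

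The first subfunctor $F$ is generated by $E(R)$, and $v_F=2[R]-[L]$. Let $F'$ be generated by $E(L)$. At the point $[R]-sv_F$ we have $\ell_F=2-s$ and $\ell_{F'}=3s$. The first step ends at $s=\frac12$, in the point $\frac12[L]$. The second step uses $v_{F'}=[L]-2[P]$ and again has length $\frac12$. Thus $\Phi_-^1([R])=[P]$.
\end{ex}

\section{COMPARISON}\label{comparison}

Fix a model. For a morphism $\phi:A\to B$ in $\add V$ we put
$$K_\phi=\Ker\big(E(B)\to E(A)\big),\qquad K^\vee_\phi=\Ker\big(\D E(A)\to\D E(B)\big).$$
The pairs $(\phi,\eta)$ with $\dim K_\phi$ minimal and $\eta=(\eta_1,\dots,\eta_t)\in K_\phi^t$ form a vector bundle over a dense open subset of $\Hom(A,B)$. Let $\rho_{A,B}(t)\in\NN^N$ have as $l$-th entry the general, hence maximal, rank of
\begin{equation}\label{rank}
\Hom(V_l,B)\to E(V_l)^t,\qquad g\mapsto\big(E(g)\eta_a\big)_a.
\end{equation}
Define $\rho^\vee_{A,B}(t)$ in the same way from $\eta\in(K_\phi^\vee)^t$ and the map $\Hom(A,V_l)\to\D E(V_l)^t$.

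The next assumption lists what has to be checked in each application.

\begin{assumption}\label{ass}
The set $\cZ\subseteq B^g(\infty)$ is stable under all $\kappa_n$, and $\cZ\cup\{0\}$ is stable under $\tilde e$. There is an injection $x:\cZ\to\ZZ^N$ with $x(\kappa_nZ)=nx(Z)$. To each $Z\in\cZ$ is attached a pair $(A,B)$ in $\add V$, with $(A^n,B^n)$ attached to $\kappa_nZ$, such that for $x=x(Z)$:
\begin{enumerate}
\item[(a)] $\theta_x=[B]-[A]$;
\item[(b)] $\varepsilon(Z)=\ell_0(x)+\min_{\phi:A\to B}\dim K_\phi$;
\item[(c)] $m(x-x(\tilde e^tZ))=tz+\rho_{A,B}(t)$ whenever $\tilde e^tZ\ne0$;
\item[(d)] $m(x(\tilde f^tZ)-x)=t(z+\dv E)-\rho^\vee_{A,B}(t)$ whenever $\tilde f^tZ\in\cZ$.
\end{enumerate}
\end{assumption}

\subsection{EQUIVARIANCE WITH RESPECT TO $\varepsilon$}
For a pair $(A,B)$ put
$$\mu=\max_{F\subseteq E}\big(\dim F(B)-\dim F(A)\big).$$
Let $\phi:A^p\to B^p$, and let $F$ attain this maximum. As $E(\phi)$ maps $F(B)^p$ to $F(A)^p$, we have $\dim(K_\phi\cap F(B)^p)\ge p\mu$. We call $\phi$ \emph{tight of level $p$} if $\dim K_\phi=p\mu$. In that case
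\begin{equation}\label{contained}
K_\phi\subseteq F(B)^p.
\end{equation}
Fei's theorem \cite[Section 3]{Fe1}, applied to the $\End(V)$-module $E(V)$, states that \emph{a tight morphism of some level $p\ge1$ always exists}. This is also the shrunk subspace formula for the noncommutative rank \cite{FR,IQS}.

\begin{prop}\label{epsilon}
Under Assumption \ref{ass}, each pair $(A,B)$ attached to some $Z\in\cZ$ has a tight morphism of level $1$, and $\varepsilon(Z)=\max_F\ell_F(x(Z))$.
\end{prop}

\begin{proof}
Choose a level $p$ with a tight morphism. Condition (b) for $\kappa_pZ$ gives $p\varepsilon(Z)=p\ell_0(x)+p\mu$. Now apply (a) and (b) to $Z$.
\end{proof}

\subsection{EQUIVARIANCE WITH RESPECT TO THE KASHIWARA OPERATORS}
The second part of the next lemma is the key step. Its proof is a variant of the Wong sequence argument for noncommutative ranks, see \cite{IQS}.

\begin{lem}\label{key}
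Let $A,B\in\add V$.
\begin{enumerate}
\item[(a)] The entries of $\rho_{A,B}(t)$ and $\rho^\vee_{A,B}(t)$ are nondecreasing concave functions of $t\in\NN$.
\item[(b)] Suppose that there is a tight $\phi:A\to B$. Let $F^-$ and $F^+$ be the smallest and the largest subfunctor attaining $\mu$. Then there is $r\ge1$ such that for all $k\ge1$ and $p\ge rk$
$$\rho_{A^p,B^p}(k)=k\dv F^-,\qquad\rho^\vee_{A^p,B^p}(k)=k(\dv E-\dv F^+).$$
\end{enumerate}
\end{lem}

\begin{proof}
We first treat $\rho$.

(a) Take a general $(\phi,\eta_1,\dots,\eta_{t+1})$, so that all subtuples have the general rank. View each $\eta_a$ as a linear map $\Hom(V_l,B)\to E(V_l)$. Then $\rho(t+1)_l-\rho(t)_l$ is the rank of $\eta_{t+1}$ on $\bigcap_{a\le t}\Ker\eta_a$. This is at most its rank on $\bigcap_{a<t}\Ker\eta_a$, which is $\rho(t)_l-\rho(t-1)_l$.

(b) Let $C\subseteq E(B)$ be spanned by the coordinates of all $u\in K_\psi$, where $\psi$ runs over the tight morphisms of all levels. Let $G$ be the subfunctor generated by $C$. By \eqref{contained} we have $G\subseteq F^-$. We claim that $G=F^-$.

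Let $\psi$ be tight of level $p$, let $1\le a\le p$, and let $\chi:A\to B$ be arbitrary. The linear map
$$E(B)^p\oplus E(B)\to E(A)^p\oplus E(A),\qquad(u,u')\mapsto\big(E(\psi)u,\ E(\chi)u_a+E(\phi)u'\big)$$
equals $E(\psi')$ for some $\psi':A^{p+1}\to B^{p+1}$. The projection $K_{\psi'}\to K_\psi$ has kernel $K_\phi$, and $\dim K_{\psi'}\ge(p+1)\mu$. Hence this projection is onto and $\psi'$ is tight. So for each $u\in K_\psi$ there is $u'\in C$ with $E(\chi)u_a=-E(\phi)u'$. This proves
$$G(A)=\sum_{\chi:A\to B}E(\chi)C=E(\phi)C.$$
As $K_\phi\subseteq C\subseteq G(B)$, we get $\dim G(B)-\dim G(A)\ge\dim K_\phi=\mu$. Thus $G$ attains $\mu$, and $G=F^-$.

Direct sums of tight morphisms are tight. So there are a single tight $\psi$, of some level $r$, and an element $u\in K_\psi$ whose coordinates span $C$. For $p\ge rk$ take the direct sum of $k$ copies of $\psi$ and $p-rk$ copies of $\phi$, and let $\eta_a$ be $u$ placed in the $a$-th block. Then the map \eqref{rank} has image $F^-(V_l)^k$. By \eqref{contained} no tight morphism gives a larger image. This proves the formula for $\rho$.

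For $\rho^\vee$ apply the same arguments to $\D E$ on the opposite category and to the pair $(B,A)$. The subfunctors of $\D E$ are the annihilators $F^\perp$. We have
$$\dim F^\perp(A)-\dim F^\perp(B)=\dim F(B)-\dim F(A)+\dim E(A)-\dim E(B),$$
and $\dim K^\vee_\phi$ differs from $\dim K_\phi$ by the same constant. So $\phi$ is tight for $\D E$, and the smallest maximizer is $(F^+)^\perp$.
\end{proof}

\begin{prop}\label{operators}
Under Assumption \ref{ass}, let $Z\in\cZ$, $x=x(Z)$ and $t\in\NN$. Then
$$x(\tilde e^tZ)=\Phi^t_-(x)\ \text{ if }\tilde e^tZ\neq0,\qquad x(\tilde f^tZ)=\Phi^t_+(x)\ \text{ if }\tilde f^tZ\in\cZ.$$
The successive subfunctors in Definition \ref{recipe} strictly decrease in the first case and strictly increase in the second. In particular there are at most $1+\dim E(V)$ steps. If $\dim E(V_l)\le1$ for all $l$, every step has integer length.
\end{prop}

\begin{proof}
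Suppose $\tilde e^tZ\ne0$. For rational $s\in[0,t]$ put
\begin{equation}\label{path}
x_s=\tfrac1n\,x(\tilde e^{ns}\kappa_nZ),\qquad ns\in\NN.
\end{equation}
This does not depend on $n$. By (c),
$$R(s):=m(x-x_s)-sz=\tfrac1n\rho_{A^n,B^n}(ns).$$
By Lemma \ref{key}(a), the entries of $R$ are nondecreasing and concave on $[0,t]\cap\QQ$.

Fix $s<t$ and put $Z'=\tilde e^{ns}\kappa_nZ$, so that $x(Z')=nx_s$. By Proposition \ref{epsilon}, Lemma \ref{key}(b) applies to the pair attached to $Z'$. Combining it with (c) for $\kappa_pZ'$, we obtain
$$x_{s+\delta}=x_s-\delta\,v_{F^-(x_s)}$$
for every sufficiently small rational $\delta=k/(np)\ge0$. Hence $R$ has right derivative $\dv F^-(x_s)$ at $s$.

By concavity this integer vector is nonincreasing in $s$. It is therefore constant on each of finitely many intervals, and $R$ is affine on each of them. Concavity gives continuity in the interior of $[0,t]$, and together with monotonicity it gives continuity at $t$. So $s\mapsto x_s$ is a broken line with finitely many segments. Its break times are rational, because the affine pieces have rational coefficients.

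Let $[s_0,s_1]$ be a maximal interval of linearity. On $[s_0,s_1)$ the dimension vector of $F^-(x_s)$ is constant, so $F=F^-(x_s)$ is constant. By continuity $F$ is a maximizer at $x_{s_1}$. If $s_1<t$, it follows that $F'=F^-(x_{s_1})$ is a proper subfunctor of $F$. Then $F'$ is not a maximizer at $x_{s_0}$. The affine function
$$\delta\mapsto(\ell_{F'}-\ell_F)(x_{s_0}-\delta v_F)$$
is thus negative at $0$ and zero at $s_1-s_0$, hence positive afterwards. So the step of Definition \ref{recipe} that starts at $x_{s_0}$ has length exactly $s_1-s_0$. This proves $x_t=\Phi_-^t(x)$.

If $\dim E(V_l)\le1$, then $R(s)_l$ has slopes in $\{0,1\}$, so it equals $\min(s,R(t)_l)$. Since $R(t)_l$ is an integer, it can bend only at an integer.

Now suppose $\tilde f^tZ\in\cZ$, and define $x_s$ by \eqref{path} with $\tilde f$ in place of $\tilde e$. The components involved lie in $\cZ$, because $\tilde f^{ns}\kappa_nZ=\tilde e^{n(t-s)}\kappa_n\tilde f^tZ$. By (d) and Lemma \ref{key}, the function $R(s)=s(z+\dv E)-m(x_s-x)$ is nondecreasing and concave, with right derivative $\dv E-\dv F^+(x_s)$. The rest of the argument is the same, with inclusions reversed.
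\end{proof}

\subsection{DYNKIN QUIVERS}
For a representation $M$ of a Dynkin quiver, let $Z_{[M]}$ be the closure of the conormal bundle of its orbit. These closures are the elements of $B^g(\infty)$ \cite[Proposition 14.2]{Lu1}. By \cite{Ri}, the category of $\Pi$-modules is the category of pairs $(M,\phi)$ with $\phi\in\Hom_\Qu(\tau^{-1}M,M)$, and this vector space is the fiber of the conormal bundle at $M$. Equivalently, one may replace $\phi$ by its adjoint $\psi:M\to\tau M$. Finally, $[M]$ is the Lusztig datum of $Z_{[M]}$ for a word adapted to $\Qu$ \cite{BK,Sa2}.

\begin{thm}\label{dynkin}
Let $\Qu$ be any Dynkin quiver and $i\in I$. For the model of Subsection \ref{dynkinmodel} we have
$$\varepsilon_i(Z_{[M]})=\max_{F\subseteq\Hom_\Qu(-,S(i))}\big(\dim F(M)-\dim F(\tau^{-1}M)\big),$$
$$\tilde f_i^{\,t}Z_{[M]}=Z_{\Phi^t_+([M])}\quad(t\in\NN),\qquad\tilde e_i^{\,t}Z_{[M]}=Z_{\Phi^t_-([M])}\quad(0\le t\le\varepsilon_i(Z_{[M]})).$$
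Thus these formulas define a crystal structure on the isomorphism classes of representations of $\Qu$, and $[M]\mapsto Z_{[M]}$ is an isomorphism of crystals.
\end{thm}

\begin{proof}
We check Assumption \ref{ass} for $\cZ=B^g(\infty)$, $x(Z_{[M]})=[M]$ and $(A,B)=(\tau^{-1}M,M)$. Lemma \ref{stretch} gives $\kappa_nZ_{[M]}=Z_{[M^n]}$. Condition (a) holds by definition. Condition (b) holds because $\Hom_\Pi((M,\phi),S)=K_\phi$.

For (c), take general $\phi$ and $f\in K_\phi^t$, and let $M'=\Ker f$. By Lemma \ref{generic} we have $\tilde e^tZ_{[M]}=Z_{[M']}$. The sequence
$$0\to\Hom_\Qu(V_l,M')\to\Hom_\Qu(V_l,M)\to E(V_l)^t$$
is exact, and its last map is \eqref{rank}. This gives (c).

For (d), we use the functorial Auslander--Reiten formula $\Ext^1_\Qu(Y,M)\cong\D\Hom_\Qu(\tau^{-1}M,Y)$. It identifies $\Ext^1_\Qu(S,M)$ with $\D E(A)$. Since $\tau$ is left exact, an extension $\xi:0\to M\to M'\to S\to0$ lifts to an extension of $\Pi$-modules if and only if $\psi$ extends to a map $M'\to\tau M$. This means $\psi_*\xi=0$, that is, $\xi$ annihilates $g\circ\tau^{-1}\psi$ for all $g:\tau^{-1}\tau M\to S$. Now $\phi$ is $\tau^{-1}\psi$ followed by the split monomorphism $\tau^{-1}\tau M\to M$. So the condition is $\xi\in K^\vee_\phi$.

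By Lemma \ref{generic}, it follows that $\tilde f^tZ_{[M]}=Z_{[M']}$, where $M'$ is the middle term of a general $\xi\in(K_\phi^\vee)^t$. In the exact sequence
$$0\to\Hom_\Qu(V_l,M)\to\Hom_\Qu(V_l,M')\to E(V_l)^t\to\D\Hom_\Qu(A,V_l)$$
the last map is the transpose of the map defining $\rho^\vee$. This gives (d). The theorem now follows from Propositions \ref{epsilon} and \ref{operators}.
\end{proof}

\subsection{SPECIAL QUIVERS}

\begin{cor}\label{special}
For a vertex $i$ of a Dynkin quiver the following are equivalent.
\begin{enumerate}
\item[(a)] $\hom_\Qu(X,S(i))\le1$ for all indecomposable $X$.
\item[(b)] $\tilde f_i$ acts on all $x\in\NN^N$ by $x\mapsto x+v_{F^+(x)}$.
\item[(c)] $\tilde e_i$ acts on all $x\in\NN^N$ with $\varepsilon_i(x)>0$ by $x\mapsto x-v_{F^-(x)}$.
\end{enumerate}
\end{cor}

\begin{proof}
By the last assertion of Proposition \ref{operators}, (a) implies (b) and (c). Suppose that $X=V_l$ has $\dim E(X)\ge2$. Then $X$ is not projective.

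For $M=X$ the only morphism $\tau^{-1}M\to M$ is zero, and it is tight. By \eqref{contained}, $F=F^-([M])$ has $F(X)=E(X)$. Hence $m([M]-v_F)_l=1-\dim E(X)<0$, and (c) fails.

For $M=\tau X$ the only morphism $\tau^{-1}M\to M$ is again zero. By the dual of \eqref{contained}, $F=F^+([M])$ has $F(X)=0$, so $m(v_F)_l=0$. But $\rho^\vee(1)_l=1$, so $\tilde f_i$ increases $m([M])_l$ by $\dim E(X)-1>0$. Thus (b) fails.
\end{proof}

If $\Qu$ is special, the nonzero subfunctors of $E$ correspond, through their supports, to the nonempty order ideals of Reineke's poset \cite[Proposition 4.3]{Re}, and hence to its antichains. Then (b) is Reineke's rule, and Theorem \ref{dynkin} becomes the main theorem of \cite{Sch}.

\section{ARBITRARY QUIVERS AND REDUCED WORDS}\label{words}

In this section $\Hom$ and $\Ext$ are taken over $\Pi$.

\subsection{RIGID MODULES}
Let $V=V_1\oplus\dots\oplus V_N$ be a $\Pi$-module with $\Ext^1(V,V)=0$, and put $h(X)=(\hom(X,V_l))_l$. We assume that the vectors $h(V_k)$ form a basis of $\QQ^N$. We call $X$ \emph{copresented} if there is an exact sequence
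\begin{equation}\label{copres}
0\to X\to A\xrightarrow{\ \phi\ }B\to0,\qquad A,B\in\add V.
\end{equation}
Then every map $X\to V_l$ extends to $A$, and $h(X)=h(A)-h(B)$. The description of components by general such sequences goes back to Geiss, Leclerc and Schr\"oer \cite{GLS3}.

\begin{prop}\label{rigid}
Let $\cZ$ and $x$ satisfy the first two sentences of Assumption \ref{ass}. Suppose that there is a linear automorphism $m$ of $\QQ^N$ such that, for each $Z\in\cZ$, a general $X\in Z$ is copresented and has $h(X)=m(x(Z))$. Then Assumption \ref{ass} holds for the model given by $m$, by $E=\Ext^1(-,S)$, and by
\begin{gather*}
m(x)=-\sum_k(\theta_x)_k\,h(V_k),\qquad\ell_0(x)=-\sum_k(\theta_x)_k\hom(V_k,S),\\
z_l=\hom(S,V_l)-\ext^1(S,V_l).
\end{gather*}
\end{prop}

\begin{proof}
For a fixed pair $(A,B)$, the kernels of the surjections $A\to B$, with all choices of graded bases, form a constructible subset of some $\Lambda(\nu)$. If nonempty, it is irreducible. There are countably many pairs, and an irreducible complex variety is not a countable union of proper closed subsets. As $Z$ is a component, one of these sets therefore has closure $Z$.

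If $A$ and $B$ have a common summand $C$, a general $\phi$ is isomorphic to $\phi'\oplus\mathrm{id}_C$. So we may assume that they have none. The equality $h(X)=h(A)-h(B)$ gives (a), and it determines the pair. In particular $(A^n,B^n)$ is attached to $\kappa_nZ$. From now on $\phi$ is general, so that $X=\Ker\phi$ is general in $Z$.

Let $\zeta\in\Ext^1(B,X)$ be the class of \eqref{copres}. We have an exact sequence
$$0\to\Hom(B,S)\to\Hom(A,S)\to\Hom(X,S)\to K_\phi\to0,$$
whose last map is $f\mapsto f_*\zeta$. This gives (b).

For (c), let $f=(f_a):X\to S^t$ be general, with kernel $X'$. Then $X'$ is general in $\tilde e^tZ$, and $\eta_a=(f_a)_*\zeta$ is a general tuple in $K_\phi$. The exact sequence
$$0\to\Hom(S^t,V_l)\to\Hom(X,V_l)\to\Hom(X',V_l)\to\Ext^1(S^t,V_l)\xrightarrow{f^*}\Ext^1(X,V_l)$$
gives $h(X)_l-h(X')_l=tz_l+\operatorname{rank}f^*$. By \eqref{CY}, $f^*$ has the same rank as $f_*:\Ext^1(V_l,X)\to E(V_l)^t$. The map $\Hom(V_l,B)\to\Ext^1(V_l,X)$, $g\mapsto g^*\zeta$, is onto because $\Ext^1(V_l,A)=0$. Its composition with $f_*$ is \eqref{rank}. This gives (c).

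For (d), identify $\D E$ with $\Ext^1(S,-)$ by \eqref{CY}. The inclusion $X\to A$ induces a surjection $\Ext^1(S,X)\to K_\phi^\vee$. Let $X'$ be the middle term of a general $\xi\in\Ext^1(S,X)^t$, and let $\eta\in(K^\vee_\phi)^t$ be the image of $\xi$. Then $X'$ is general in $\tilde f^tZ$, and
$$0\to\Hom(S^t,V_l)\to\Hom(X',V_l)\to\Hom(X,V_l)\to\D E(V_l)^t$$
is exact. Every map $X\to V_l$ extends to $A$. So the last map has the same image as the map $\Hom(A,V_l)\to\D E(V_l)^t$ defined by $\eta$. Since $\hom(S,V_l)=z_l+\dim E(V_l)$, we obtain (d).
\end{proof}

\subsection{LUSZTIG DATA AND STRING DATA}
Fix a reduced word $\ii$ for $w$. Let $k^-$ be the largest index $l<k$ with $i_l=i_k$, or $0$ if there is none. Quantities with index $0$ are zero. We will use the triangular bilinear form
\begin{equation}\label{form}
\langle u,y\rangle=\sum_k\tfrac12(\beta_k,\beta_k)u_ky_k+\sum_{l<k}(\beta_k,\beta_l)u_ky_l.
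\end{equation}
Here $(\beta_k,\beta_k)=2$, but later we use the same formula for other root systems.

Adding vertices to $\Qu$ does not affect the modules supported on the old vertices, their extensions, or their crystal data. So we may assume that $\Qu$ is connected and not Dynkin. Let $e_j\in\Pi$ be the vertex idempotents and put
$$I_j=\Pi(1-e_j)\Pi,\qquad\Pi_{w_k}=\Pi/I_{i_1}\cdots I_{i_k},\qquad T_k=\Pi_{w_k}e_{i_k},\qquad T=\bigoplus_kT_k.$$
Let $\mathcal C_w$ be the category of submodules of modules in $\add\Pi_w$. We use the following results.
\begin{enumerate}
\item[(P1)] The algebra $\Pi_w$ is finite dimensional. The category $\mathcal C_w$ is closed under extensions, and it is a Frobenius category whose projective-injective objects form $\add\Pi_w$. The $T_k$ are pairwise non-isomorphic indecomposables in $\mathcal C_w$, and $\Pi_w\in\add T$. A module $Y\in\mathcal C_w$ has $\Ext^1(T,Y)=0$ if and only if $Y\in\add T$. See \cite{BIRS}, and \cite{GLS2} for the dual formulation.
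\item[(P2)] We have $\dv\Pi_{w_l}e_j=\omega_j-w_l\omega_j=\sum_{k\le l,\,i_k=j}\beta_k$, where the $\omega_j$ are the fundamental weights. If $Z\in B^g(\infty)$ has Lusztig datum $x$ and $X\in Z$ is general, then the largest quotient of $X$ in $\mathcal C_{w_l}$ has dimension vector $\sum_{k\le l}x_k\beta_k$. See \cite[Section 5]{BKT}, where $\mathcal C_w$ appears as a torsion-free class.
\end{enumerate}
We write $X\mapsto X^*$ for the duality of $\Pi$-modules given by $\D$ and the reversal of arrows.

\begin{lem}\label{homs}
\begin{enumerate}
\item[(a)] Every $\Pi_w$-module $Y$ fits into an exact sequence $0\to T'\to T''\to Y\to0$ with $T',T''\in\add T$. Every $X\in\mathcal C_w$ is copresented by $T$.
\item[(b)] Suppose that for every $l$ the largest quotient of $X$ in $\mathcal C_{w_l}$ has dimension vector $\nu_l=\sum_{k\le l}x_k\beta_k$. Then
$$\hom(X,T_l)-\hom(X,T_{l^-})=\langle\ee_l,x\rangle.$$
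This applies to $X=T_k$ with $x=u^k:=\sum_{l\le k,\,i_l=i_k}\ee_l$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $T''\to Y$ be a right $\add T$-approximation. It is onto because $\Pi_w\in\add T$. Its kernel $T'$ lies in $\mathcal C_w$ and has $\Ext^1(T,T')=0$, so $T'\in\add T$.

For $X\in\mathcal C_w$ choose an exact sequence $0\to X\to P\to Y\to0$ in $\mathcal C_w$ with $P\in\add\Pi_w$. Pulling it back along $T''\to Y$ gives an exact sequence $0\to X\to T'\oplus P\to T''\to0$.

(b) Let $Y$ be the largest quotient of $X$ in $\mathcal C_{w_l}$, and put $\omega=\omega_{i_l}$. We have $\hom(X,T_l)=\hom(Y,T_l)$, $\Ext^1(T_l,Y)=0$ and $\hom(T_l,Y)=(\nu_l,\omega)$. By \eqref{CB} and (P2),
$$\hom(X,T_l)=-(\nu_l,w_l\omega)=x_l+(\nu_{l-1},\beta_l)-(\nu_{l-1},w_{l-1}\omega).$$
For $l^-<k<l$ we have $(\beta_k,w_{l-1}\omega)=(\alpha_{i_k},\omega)=0$. So the last term, with its sign, equals $-(\nu_{l^-},w_{l^-}\omega)=\hom(X,T_{l^-})$. This proves the formula.

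The largest quotient of $T_k$ in $\mathcal C_{w_l}$ is $\Pi_{w_l}e_{i_k}$ for $l\le k$, and it is $T_k$ for $l\ge k$. By (P2) its dimension vector is as required.
\end{proof}

We treat two cases together. In the \emph{Lusztig case}, $\cZ=\BL(\ii)$, $V_k=T_k$, and $x(Z)$ is the Lusztig datum. In the \emph{string case}, $\cZ=\BS(\ii)$, $V_k=T_k^*$, and $x(Z)$ is the string datum. For a subfunctor $F$ of $E=\Ext^1(-,S)$ on $\add V$ put
$$p_k=\hom(V_k,S)-\dim F(V_k),\qquad q_k=p_k-p_{k^-}.$$
Define $\ell_F$ and $v_F$ in the two cases by
\begin{align}
\ell_F(x)&=\sum_kq_kx_k,&\langle\ee_k,v_F\rangle&=(\alpha,\beta_k)-q_k,\label{Lu}\\
\ell_F(x)&=\sum_kq_ky_k,&(v_F)_k&=(\alpha,\beta_k)-q_k,\label{str}
\end{align}
respectively. In \eqref{str} the vector $y$ is determined by $\langle y,\ee_k\rangle=x_k$ for all $k$.

\begin{thm}\label{general}
Let $\Qu$ be any quiver without loops and $\ii$ any reduced word. In both cases the set $\cZ\cup\{0\}$ is stable under $\tilde e$, and for $Z\in\cZ$ with datum $x$ we have:
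\begin{enumerate}
\item[(a)] $\varepsilon(Z)=\max_F\ell_F(x)$;
\item[(b)] if $\tilde e^tZ\ne0$, its datum is $\Phi_-^t(x)$;
\item[(c)] if $\tilde f^tZ\in\cZ$, its datum is $\Phi_+^t(x)$.
\end{enumerate}
The computations in {\rm(b)} and {\rm(c)} take at most $1+\ext^1(V,S)$ steps.
\end{thm}

\begin{proof}
We apply Proposition \ref{rigid}. Compatibility with $\kappa_n$ is Lemma \ref{stretch}. By \eqref{CB}, the model given there has
\begin{equation}\label{pform}
\ell_F(x)=-\sum_k(\theta_x)_kp_k,\qquad m(v_F)_l=(\alpha,\dv V_l)-p_l.
\end{equation}
In both cases $\dv V_l-\dv V_{l^-}=\beta_l$.

Consider the Lusztig case. By (P2), $Z$ lies in $\cZ$ if and only if its general points lie in $\mathcal C_w$. This category is closed under submodules, so $\cZ\cup\{0\}$ is stable under $\tilde e$ by Lemma \ref{generic}. By Lemma \ref{homs}, a general $X\in Z$ is copresented and $h(X)=m(x)$, where
$$m(x)_l-m(x)_{l^-}=\langle\ee_l,x\rangle.$$
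The map $m$ is unitriangular, and the vectors $h(T_k)=m(u^k)$ form a basis. From $\ee_k=u^k-u^{k^-}$ we get $-\theta_x=\sum_kx_k([V_k]-[V_{k^-}])$. So \eqref{pform} becomes \eqref{Lu}.

Consider the string case. The submodule $I_jX$ is the intersection of the kernels of all maps $X\to S(j)$. By Lemma \ref{generic}, for general $X\in Z$ the quotient $X/I_{i_l}\cdots I_{i_1}X$ has dimension vector $\sum_{k\le l}x_k\alpha_{i_k}$. The dual of this quotient is the largest $\Pi_{w_l}$-submodule of $X^*$. Hence
$$\hom(X,V_l)=\hom(T_l,X^*)=\sum_{k\le l,\,i_k=i_l}x_k=:m(x)_l.$$
Moreover $Z\in\cZ$ if and only if $X^*$ is a $\Pi_w$-module. This property passes to submodules of $X$, which gives stability under $\tilde e$. By the dual of the first sequence in Lemma \ref{homs}(a), such an $X$ is copresented by $V$. The matrix $(\hom(V_k,V_l))$ is the transpose of the one in the Lusztig case, so it is invertible. Finally, Lemma \ref{homs}(b) gives
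$$\sum_ky_k\big(\hom(V_k,V_l)-\hom(V_{k^-},V_l)\big)=\sum_ky_k\langle\ee_k,u^l\rangle=\langle y,u^l\rangle=m(x)_l.$$
Thus $-\theta_x=\sum_ky_k([V_k]-[V_{k^-}])$, and \eqref{pform} becomes \eqref{str}.

The theorem now follows from Propositions \ref{epsilon} and \ref{operators}.
\end{proof}

\begin{rem}
The hypothesis of (c) holds for all $Z\in\cZ$ in finite type with $w=w_0$. For any $Z\in B^g(\infty)$ and any $t$, the component $\tilde f^tZ$ lies in some $\BS(\ii)$, and then so does $Z$. So Theorem \ref{general} describes every arrow of $B^g(\infty)$. Part (a) expresses $\varepsilon_i$ on each Demazure crystal as a maximum of finitely many linear forms in the string datum; compare the dual Kashiwara functions of \cite{Jo}. We do not identify these forms with trails outside finite type.
\end{rem}

\subsection{SYMMETRIZABLE TYPES}\label{folding}
Every symmetrizable Kac--Moody algebra $\mathfrak g$ arises from a graph without loops and an automorphism whose vertex orbits contain no edge. The simple root $\alpha_i$ of $\mathfrak g$ is the sum of the simple roots in an orbit $J$, so $(\alpha_i,\alpha_i)=2|J|$. The crystal $B(\infty)$ of $\mathfrak g$ embeds into $B^g(\infty)$, compatibly with the involution $*$. Under this embedding $\tilde e_i$ and $\tilde f_i$ become $\tilde e$ and $\tilde f$, and $\varepsilon_i=\varepsilon_j$ for $j\in J$. See \cite[Chapter 14]{Lu2} and \cite[Section 5]{Ka2}.

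Replacing each letter of a reduced word for $\mathfrak g$ by a block listing its orbit gives a reduced word for the graph. The operators for distinct vertices of an orbit commute. Hence the Lusztig datum and the string datum for the long word are obtained by repeating each entry along its block. We identify the data for $\mathfrak g$ with these block-constant vectors. Theorem \ref{general}, applied to the orbit $J$, gives at once:

\begin{cor}\label{symmetrizable}
Theorem \ref{general} holds for every reduced word in every symmetrizable Kac--Moody type, with $\tilde e_i$, $\tilde f_i$ and $|J|\varepsilon_i$ in place of $\tilde e$, $\tilde f$ and $\varepsilon$.
\end{cor}

\subsection{TRAILS AND STRING CONES}
Let $\mathfrak g$ be of finite type, not necessarily simply-laced, and let $\ii$ be a reduced word for $w_0$. Consider the module with highest weight $\omega_i^\vee$ over the Langlands dual algebra. An \emph{$\ii$-trail} $\pi$ from $\gamma_0$ to $\gamma_N$ is a sequence of weights $\gamma_0,\dots,\gamma_N$ with $\gamma_{k-1}-\gamma_k=c_k\alpha_{i_k}^\vee$, $c_k\in\NN$, such that the monomial $e_{i_1}^{c_1}\cdots e_{i_N}^{c_N}$ in the Chevalley generators is nonzero on the weight space of $\gamma_N$. Put $d_k=\frac12\alpha_{i_k}(\gamma_{k-1}+\gamma_k)$.

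Let $\mathcal T_i$ be the set of $\ii$-trails from $s_i\omega_i^\vee$ to $w_0\omega_i^\vee$. For $\pi\in\mathcal T_i$ put
$$\ell_\pi(x)=\sum_k\big(\beta_k(\omega_i^\vee)-c_k\big)x_k,\qquad(v_\pi)_k=-\frac{(\alpha_i,\alpha_i)}{(\beta_k,\beta_k)}\,d_k.$$
By \cite[Theorem 3.8]{BZ} we have $\varepsilon_i=\max_{\pi\in\mathcal T_i}\ell_\pi$ on Lusztig data. Among the trails maximizing $\ell_\pi(x)$, let $\pi^+(x)$ have the lexicographically largest sequence $(c_1,\dots,c_N)$, and let $\pi^-(x)$ have the smallest.

\begin{thm}\label{trails}
On Lusztig data, $\tilde f_i^{\,t}$ and (for $t\le\varepsilon_i$) $\tilde e_i^{\,t}$ are computed by Definition \ref{recipe} with $\pi^\pm$, $\ell_\pi$ and $v_\pi$ in place of $F^\pm$, $\ell_F$ and $v_F$.
\end{thm}

\begin{proof}
Fold from a Dynkin diagram as in Subsection \ref{folding}, and let $\bar\ell_F$ be the restriction of $\ell_F/|J|$ to block-constant vectors. The roots in a block are orthogonal and their sum is the corresponding root of $\mathfrak g$. So the form \eqref{form} for the long word restricts to the form \eqref{form} for $\mathfrak g$.

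\emph{The linear forms.} We claim that the $\bar\ell_F$ and the $\ell_\pi$ have the same convex hull. Both maxima equal $\varepsilon_i$ on $\NN^N$, so they agree on the positive orthant. Let $\mathbf 1=(1,\dots,1)$. The value $\ell_\pi(\mathbf 1)$ is independent of $\pi$, since $\sum c_k$ is the height of $s_i\omega_i^\vee-w_0\omega_i^\vee$. The value $\ell_F(\mathbf 1)$ is the sum of the $p_k$ over the last occurrences $k$ of the letters. These $T_k$ are projective in $\mathcal C_{w_0}$, which contains $S$, so $E(T_k)=0$. Thus $\ell_F(\mathbf 1)$ is independent of $F$. Translating by multiples of $\mathbf 1$, we see that the two maxima agree everywhere, and the claim follows.

Let $F\subsetneq F'$, and consider the first block in which their dimension vectors differ. By \eqref{Lu}, the coefficients of $\bar\ell_{F'}$ and $\bar\ell_F$ agree before this block, and at this block the coefficient of $\bar\ell_{F'}$ is smaller. So $\bar\ell_{F^+(x)}$ is the lexicographically smallest point of the face of the convex hull that is maximal at $x$. This point is a vertex, and hence it equals $\ell_{\pi^+(x)}$. In the same way $\bar\ell_{F^-(x)}=\ell_{\pi^-(x)}$.

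\emph{The vectors.} Let $F$ occur in one of the steps, and let $\pi$ be the corresponding trail. The path \eqref{path} consists of block-constant vectors, and along it $\sum x_k\beta_k$ changes by $\pm\alpha$ per unit of time. So $v_F$ is block-constant and $\sum(v_F)_k\beta_k=\alpha$. For the long word, \eqref{Lu} now gives
$$q_l=\sum_k(v_F)_k(\beta_k,\beta_l)-\langle\ee_l,v_F\rangle=\langle v_F,\ee_l\rangle.$$
Hence $\langle v_F,-\rangle=|J|\ell_\pi$ on block-constant vectors.

We now compute in the root system of $\mathfrak g$. We have $d_k=c_k+\alpha_{i_k}(\gamma_k)$, so $s_{i_k}\gamma_k=\gamma_{k-1}-d_k\alpha_{i_k}^\vee$. Since $w_N\gamma_N=\omega_i^\vee$, this gives
$$w_l\gamma_l=\omega_i^\vee+\sum_{k>l}d_k\beta_k^\vee.$$
Evaluating $\beta_l=-w_l\alpha_{i_l}$ on both sides yields
$$\beta_l(\omega_i^\vee)-c_l=-d_l-\sum_{k>l}\beta_l(\beta_k^\vee)d_k.$$
This says that
\begin{equation}\label{gradient}
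\langle v_\pi,-\rangle=\tfrac12(\alpha_i,\alpha_i)\,\ell_\pi=|J|\ell_\pi
\end{equation}
for every $\pi\in\mathcal T_i$. The form \eqref{form} is nondegenerate, so $v_F=v_\pi$. The theorem follows from Corollary \ref{symmetrizable}.
\end{proof}

Following \cite{Ze}, call $\tilde f_ix-x$ a \emph{Lusztig move of type $i$}, for any Lusztig datum $x\in\NN^N$.

\begin{cor}\label{cone}
The Lusztig moves of type $i$ have the same convex hull as the vectors $v_\pi$, $\pi\in\mathcal T_i$. The string cone of the reversed word $(i_N,\dots,i_1)$ consists of the $(a_N,\dots,a_1)$ with
$$\sum_k(\beta_k,\beta_k)\,v_ka_k\ge0\qquad\text{for all Lusztig moves $v$ of all types.}$$
In particular, Zelikson's conjecture holds.
\end{cor}

\begin{proof}
By Theorem \ref{trails}, each move is a convex combination of the $v_\pi$. Conversely, let $v_\pi$ be a vertex of their convex hull. By \eqref{gradient}, $\pi$ is the unique maximizer on a nonempty open cone. This cone is stable under translation by multiples of $\mathbf 1$, so it contains a point $x\in\NN^N$. For large $n$ the segment from $nx$ to $nx+v_\pi$ stays in the cone, and then $\tilde f_i(nx)=nx+v_\pi$.

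By \cite[Theorem 3.10]{BZ}, the string cone of a word is defined by the inequalities $\sum d_kt_k\ge0$, for all $j$ and all trails for that word from $\omega_j^\vee$ to $w_0s_j\omega_j^\vee$. Let $\omega^\vee_{j}=-w_0\omega_i^\vee$. Passing to the dual module, $(\gamma_0,\dots,\gamma_N)\mapsto(-\gamma_N,\dots,-\gamma_0)$ is a bijection from $\mathcal T_i$ to the trails for the reversed word from $\omega_j^\vee$ to $w_0s_j\omega_j^\vee$. It reverses and negates the sequence $(d_k)$. So the inequalities of the reversed word are $\sum_k(\beta_k,\beta_k)(v_\pi)_ka_k\ge0$. The first assertion completes the proof.
\end{proof}

\end{document}
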